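\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title{\bf Random Beauville structures on finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when four random elements of a finite simple group form a Beauville structure with probability tending to $1$, answering a question raised in 2012. This happens for alternating groups, and for groups of Lie type precisely when both the rank and the field size tend to infinity.
\end{abstract}

\section{Introduction}

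Given elements $x,y$ of a finite group $G$, write $\Sigma(x,y)$ for the union of all conjugates of $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$. A quadruple $(x_1,y_1;x_2,y_2)$ is an (unmixed) \emph{Beauville structure} if
\[
\langle x_1,y_1\rangle=\langle x_2,y_2\rangle=G\qquad\text{and}\qquad \Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=\{1\}.
\]
Such a quadruple defines a free action of $G$ on a product of two curves, and the quotient is a rigid complex surface \cite{Cat,BCG}. Bauer, Catanese and Grunewald \cite{BCG} conjectured that every non-abelian finite simple group other than $A_5$ has a Beauville structure. This was proved for alternating groups in \cite{FuGo}, for all but finitely many simple groups in \cite{GLL}, and in general in \cite{GM} and \cite{FMP}.

Since almost all pairs of elements generate a large simple group, one may ask whether almost all quadruples are Beauville structures. Let $P(G)$ be the proportion of quadruples that are. The following question was raised at the workshop \emph{Beauville surfaces and groups} in 2012 and is recorded by Garion \cite[\S2]{Ga}.

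\begin{quote}
What is $P(G)$ for a non-abelian finite simple group $G$? In particular, if $G$ is $A_n$ or a group of Lie type of rank $n$, does $P(G)\to1$ as $n\to\infty$?
\end{quote}

Garion proves that the limit points of $P(PSL_2(q))$ lie in $[\frac1{32},\frac{35}{36}]$. She also reports a remark of Malle, that $P(G)$ does not tend to $1$ in bounded rank, and one of Magaard, that the methods of \cite{FMP} allow a constant lower bound for classical groups. We know of no earlier work deciding the limit for any family of unbounded rank or degree. We prove:

\begin{bigtheorem}
Let $(G_i)$ be a sequence of non-abelian finite simple groups. Then $P(G_i)\to1$ if and only if, for every $M$, all but finitely many $G_i$ are alternating of degree at least $M$, or classical of rank at least $M$ over a field of size at least $M$.
\end{bigtheorem}

So the answer is positive for alternating groups, and negative for classical groups over any fixed field. Put $Q(G)=1-P(G)$. As $Q(G)>0$ for each individual group, Theorem 1 is a consequence of the next result. By the rank of a group of Lie type we mean that of the ambient algebraic group.

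\begin{bigtheorem}
\textup{(i)} As $n\to\infty$,
\[
Q(A_n)\sim\frac{3\pi^2}{4\log n\,\log\log n}.
\]
\textup{(ii)} There are absolute constants $c_1,c_2>0$ such that every finite simple group $G$ of Lie type of rank $r$ over $\mathbb F_q$ satisfies
\[
c_1\left(\frac1{q^2}+\frac1{\log(r+1)}\right)\le Q(G)\le c_2\left(\frac1{q^2}+\frac1{\log(r+1)}\right).
\]
\end{bigtheorem}

The same estimates give a lower bound for all simple groups, which includes the one suggested by Magaard.

\begin{bigtheorem}
There is an absolute constant $c_0>0$ such that $P(G)\ge c_0$ for every non-abelian finite simple group $G\not\cong A_5$.
\end{bigtheorem}

Here is an outline of the argument. Say that $g,h\in G$ are \emph{linked at the prime $\ell$} if $\langle g\rangle$ and $\langle h\rangle$ contain conjugate subgroups of order $\ell$. Let $\kappa(G)$ be the probability that two independent random elements are linked at some prime. Two generating pairs fail to form a Beauville structure exactly when one of $x_1,y_1,x_1y_1$ is linked to one of $x_2,y_2,x_2y_2$. By Liebeck and Shalev \cite{LiSh}, a random pair fails to generate the simple group $G$ with probability $O(1/m(G))$, where $m(G)$ is the least index of a proper subgroup. Hence
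\[
\kappa(G)\le Q(G)\le 9\kappa(G)+O(1/m(G)). \tag{1.1}
\]

One step in bounding $\kappa(G)$ resembles the method by which King \cite{Ki} generates a simple group by an involution and an element of prime order (see also Guralnick and Kantor \cite{GK}). He fixes one of the two elements, uses primitive prime divisors to see that it singles out very few maximal subgroups, and takes a union bound for the other element over those subgroups alone.

In our setting, suppose that $G$ is classical and that $g,h$ are linked through a semisimple power $z$ of $g$. Then a conjugate of $h$ stabilizes the homogeneous components of $z$. A union bound over all subspace stabilizers is too weak, and one over the prime divisors of $|g|$ is not uniform in $q$. We therefore fix $g$. Using the fact that a primitive prime divisor of $q^e-1$ is congruent to $1$ modulo $e$, we show that all primes together single out only $O(\log^4r)$ subspaces on average, whatever the size of $q$ (Proposition 5.3). A union bound over these leaves only powers of very small support. Those account for the term $1/\log(r+1)$, and unipotent powers account for the term $1/q^2$.

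Several other ingredients come from the literature on random elements. Counting through the Weyl group goes back to Lehrer \cite{Le} and to Isaacs, Kantor and Spaltenstein \cite{IKS}. Fulman and Guralnick \cite{FuGu} combined it with the theorem of \L uczak and Pyber \cite{LP} to study invariant subspaces. Elements having a power of prime order and logarithmic support, which drive our lower bounds, were studied for algorithmic purposes in \cite{NP} and \cite{GPU}.

\section{Preliminary results}

Random elements are uniformly distributed, and $\ell$ always denotes a prime. Implied constants are absolute, and $c$ denotes a positive absolute constant which may change from line to line. We put
\[
H_n=\sum_{d\le n}\frac1d,\qquad L=\log n,\qquad Y=L^{600}.
\]

Let $w$ be a random element of $S_n$. Direct counting gives
\[
\E\,\#\{\text{ordered $j$-tuples of distinct cycles of $w$, of lengths $d_1,\dots,d_j$}\}\le\frac1{d_1\cdots d_j}. \tag{2.1}
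\]
If $f$ and $f'$ are class functions on $S_k$ and $S_{n-k}$, and $S$ runs over the $w$-invariant sets of size $k$, it also gives
\[
\E\sum_S f(w|_S)\,f'(w|_{S^c})=\E f\cdot\E f'. \tag{2.2}
\]
For fixed $K$, the numbers of cycles of lengths $1,\dots,K$ converge as $n\to\infty$ to independent Poisson variables with means $1,\frac12,\dots,\frac1K$ (Goncharov's theorem; see \cite{Fo}).

For $m\mid k$, let $\alpha(m,k)$ be the proportion of elements of $S_k$ with all cycle lengths divisible by $m$. Let $\beta(m,n)$ be the proportion of elements of $S_n$ with no cycle length divisible by $m$. The next two lemmas are standard (compare \cite{ET,Fo}).

\begin{lemma}
\textup{(i)} $\alpha(m,k)\le k^{-1}(3k)^{1/m}$.

\textup{(ii)} For $2\le m\le n$ we have $\beta(m,n)=\exp\big(-(\log(n/m)+O(1))/m\big)$. The corresponding proportions among the even and among the odd permutations are both $\beta(m,n)+O(n^{-1/2})$.
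\end{lemma}

\begin{proof}
The generating functions of $\alpha$ and $\beta$ are $(1-x^m)^{-1/m}$ and $(1-x^m)^{1/m}/(1-x)$. Hence
\[
\alpha(m,k)=\frac1k\prod_{1\le i<k/m}\Big(1+\frac1{im}\Big),\qquad \beta(m,n)=\prod_{1\le i\le n/m}\Big(1-\frac1{im}\Big),
\]
which gives (i) and the first part of (ii). When permutations are weighted by their signs, the second generating function becomes $(1+x)(1-(-x)^m)^{-1/m}$. By (i), its $n$th coefficient is $O(n^{-1/2})$.
\end{proof}

\begin{lemma}
Let $D\subseteq\{1,\dots,n\}$ and $0\le\theta\le1$, and let $X$ be the number of cycles of $w$ with length in $D$. Then, with $0^0=1$,
\[
\E\,\theta^X\le3\exp\Big(-(1-\theta)\sum_{d\in D}\frac1d\Big).
\]
\end{lemma}

\begin{proof}
Put $\theta_d=\theta$ for $d\in D$ and $\theta_d=1$ otherwise, and write $\exp(\sum_{d\le n}\theta_dx^d/d)=\sum f_jx^j$. Then $f_n=\E\,\theta^X$, and
\[
nf_n=\sum_{d\le n}\theta_df_{n-d}\le\sum_jf_j=\exp\Big(H_n-(1-\theta)\sum_{d\in D}\frac1d\Big).
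\]
Finally $\exp(H_n)\le3n$.
\end{proof}

\begin{proposition}[\L uczak and Pyber \cite{LP}]
For $1\le k\le n/2$, the probability that $w$ has an invariant set of size $k$ is $O(k^{-1/100})$. In particular, for $Y<k<n-Y$ this probability is $O(L^{-6})$.
\end{proposition}

\begin{proposition}[Gowers \cite{Go}]
Let $R$ be a subset of density $\rho$ in a finite group whose non-trivial irreducible characters all have degree at least $D$. For independent random $x,y$, the probability that $x,y,xy\in R$ is at least $\rho^3-D^{-1/2}$.
\end{proposition}

Now let $\bG$ be a connected reductive group in characteristic $p$, with Steinberg endomorphism $F$ and Weyl group $W$. For $\sigma\in W$ let $\bT_\sigma$ be a corresponding $F$-stable maximal torus. We write $g=g_sg_u$ for the Jordan decomposition. The following is a form of the counting argument in \cite{Le,IKS}.

\begin{lemma}
Let $g$ be a random element of $\bG^F$. Choose $\sigma\in W$ at random, and then $t\in\bT_\sigma^F$ at random. The $\bG^F$-classes of $g_s$ and of $t$ have the same distribution. Given $g_s=s$, the element $g_u$ is a random unipotent element of $C^\circ_\bG(s)^F$.
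\end{lemma}

\begin{proof}
The elements with semisimple part $s$ are the $su$ with $u\in C^\circ_\bG(s)^F$ unipotent. By two theorems of Steinberg \cite[Theorems 3.4.1 and 6.6.1]{Car}, their number is $|C^\circ_\bG(s)^F|_p^2$, and this is also the number of $F$-stable maximal tori of $C_\bG^\circ(s)$. These are the $F$-stable maximal tori of $\bG$ containing $s$. So for a class function $f$,
\[
\sum_{g\in\bG^F}f(g_s)=\sum_{\bT}\sum_{t\in\bT^F}f(t).
\]
The classes of tori $\bT$ correspond to the $F$-classes of $W$, and $\bT_\sigma$ has $|\bG^F|/(|\bT_\sigma^F||C_{W,F}(\sigma)|)$ conjugates \cite[\S3.3]{Car}. Dividing by $|\bG^F|$ gives $\E f(g_s)=\E f(t)$.
\end{proof}

\section{Alternating groups}

In this section we prove Theorem 2(i). We need the estimate
\[
\sum_\ell\frac{\exp(-2L/\ell)}{\ell^2}\sim\frac1{\log L}\int_0^\infty\frac{\exp(-2L/x)}{x^2}\,dx=\frac1{2L\log L}. \tag{3.1}
\]
Indeed, the primes outside $[L/\log^2L,\,L\log^2L]$ contribute $O(1/(L\log^2L))$. On this interval $\log x\sim\log L$, and partial summation with the prime number theorem gives (3.1).

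For $g\in A_n$, let $S(g)$ be the set of pairs $(\ell,k)$ such that $\langle g\rangle$ has a subgroup of order $\ell$ moving exactly $k$ points. If $m$ is the $\ell$-part of $|g|$, these are the points in cycles of length divisible by $m$. Linked elements have a common pair $(\ell,k)$. Conversely, elements with a common pair having $k\le n-2$ are linked.

\begin{lemma}
For independent random $g,h\in A_n$, the probability that $S(g)\cap S(h)$ contains a pair with $k>Y$ is $O(L^{-4})$.
\end{lemma}

\begin{proof}
Each cycle length has at most $\log_2n$ prime divisors, so $\E|S(g)|=O(L^2)$ by (2.1). Fix $g$. By Proposition 2.3, a given pair in $S(g)$ with $Y<k<n-Y$ lies in $S(h)$ with probability $O(L^{-6})$. So these pairs contribute $O(L^{-4})$. By (2.2) and Lemma 2.1(i), the probability that $S(g)$ contains a pair with $k\ge n-Y$ is at most
\[
2\sum_{n-Y\le k\le n}\ \sum_{\ell\mid k}\alpha(\ell,k)=O(YLn^{-1/2}).\qedhere
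\]
\end{proof}

\begin{proposition}
We have $\kappa(A_n)\le(1+o(1))\,\zeta(2)/(2L\log L)$.
\end{proposition}

\begin{proof}
For $\ell\mid k\le Y$, let $f(\ell,k)$ be the probability that $(\ell,k)\in S(g)$. By Lemma 3.1 it is enough to bound $\sum f(\ell,k)^2$. By (2.2) and Lemma 2.1,
\[
f(\ell,k)\le\sum_m\alpha(m,k)\big(\beta(m,n-k)+O(n^{-1/2})\big),
\]
where $m$ runs over the powers $\ell,\ell^2,\dots$ dividing $k$. A term with $m<L^{3/4}$ is $O(\exp(-L^{1/4}/2))$. A term with $m\ge L^{3/4}$ is at most $(1+o(1))k^{-1}\exp(-L/m)$, uniformly in $m$ and $k$.

Split the sum as $f_1+f_2+f_3$. Here $f_1$ consists of the term with $m=\ell\ge L^{3/4}$, if there is one, $f_2$ of the other terms with $m\ge L^{3/4}$, and $f_3$ of the rest. Summing over $k=j\ell$ and using (3.1),
\[
\sum f_1^2\le(1+o(1))\frac{\zeta(2)}{2L\log L}.
\]
Each $f_2$ has $O(\log L)$ terms, and the sum of $m^{-2}$ over proper prime powers $m\ge x$ is $O(x^{-3/2})$. So the Cauchy--Schwarz inequality gives $\sum f_2^2=O(L^{-9/8}\log L)$. There are at most $Y^2$ pairs, so $\sum f_3^2=O(L^{-2})$. Minkowski's inequality completes the proof.
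\end{proof}

\begin{proof}[Proof of Theorem 2(i)]
As $9\zeta(2)/2=3\pi^2/4$, the upper bound follows from (1.1) and Proposition 3.2.

For the lower bound, let $\mathcal K$ be the set of integers $k=j\ell$ with $L^{3/4}\le\ell\le L^2$ and $1\le j\le L^{1/2}$. Each such $k$ determines $\ell$. Let $U_k$ be the set of elements of $A_n$ having a $k$-cycle and no other cycle of length divisible by $\ell$. By (2.2) and Lemma 2.1(ii), $U_k$ has density $(1+o(1))k^{-1}\exp(-L/\ell)$, uniformly in $k$. By (2.1), its density is at most $2/k$, and that of $U_k\cap U_{k'}$ is at most $2/(kk')$ for $k\ne k'$.

Consider the events ``$g,h\in U_k$'', where $k\in\mathcal K$, $g$ is one of the words $x_1,y_1,x_1y_1$ and $h$ is one of $x_2,y_2,x_2y_2$. Each event prevents the quadruple from being a Beauville structure. By (3.1) their probabilities have sum $(1+o(1))\,9\zeta(2)/(2L\log L)$.

The two triples are independent, and the members of each triple are pairwise independent. So two distinct events occur together with probability at most $16/(kk')^2$ if $k\ne k'$, and at most $8/k^3$ if $k=k'$. Every $k\in\mathcal K$ is at least $L^{3/4}$, so these bounds have sum $O(L^{-3/2})$. Bonferroni's inequality gives the result.
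\end{proof}

\section{Random elements of classical groups}

In Sections 4--6, $G=\hG/Z(\hG)$ with $\hG$ as in Table 1, $q$ is a power of $p$, and $n$ exceeds a suitable absolute constant. The rank of $G$ is $n-1$ or $n$. Let $\kappa_p$ be the probability that two independent random elements of $G$ are linked at $p$, and $\kappa_{p'}$ the probability that they are linked at some other prime.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\caption{Parameters for the classical groups}
\medskip
\begin{tabular}{ccccc}
$\hG$ & $q_*$ & $\delta$ & Condition on the signs & Condition on $t$\\ \hline
$SL_n(q)$ & $q$ & 1 & all $\epsilon_i=1$ & determinant $1$\\
$SU_n(q)$ & $-q$ & 1 & all $\epsilon_i=1$ & determinant $1$\\
$Sp_{2n}(q)$ & $q$ & 2 & none & none\\
$\Omega_{2n+1}(q)$, $q$ odd & $q$ & 2 & none & trivial spinor norm\\
$\Omega^\epsilon_{2n}(q)$ & $q$ & 2 & $\prod\epsilon_i=\epsilon$ & trivial spinor norm if $q$ is odd\\ \hline
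\end{tabular}
\end{table}

By the standard description of the maximal tori (see \cite{BG}), the element $t$ of Lemma 2.5 is obtained as follows.
\begin{enumerate}
\item Choose a random $w\in S_n$. Number its cycles $1,\dots,N$, and let their lengths be $d_1,\dots,d_N$.
\item Choose random signs $\epsilon_1,\dots,\epsilon_N\in\{\pm1\}$ subject to the condition in Table 1. Call cycle $i$ \emph{positive} if $\epsilon_i=1$.
\item Let $C_i\le\overline{\mathbb F}_p^{\,\times}$ be the cyclic group of order $|q_*^{d_i}-\epsilon_i|$. Choose a random $t=(t_1,\dots,t_N)\in\prod C_i$ subject to the condition in Table 1.
\end{enumerate}
Cycle $i$ contributes $\delta d_i$ eigenvalues of $t$ on the natural module, namely the $t_i^{q_*^j}$ for $0\le j<d_i$, together with their inverses if $\delta=2$. In $\Omega_{2n+1}(q)$ there is one extra eigenvalue $1$.

The determinant or spinor norm in Table 1 is surjective on each factor $C_i$. Therefore:
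\[
\text{given $w$ and the signs, any $N-1$ of the $t_i$ are independent and uniform.} \tag{4.1}
\]
For orthogonal groups with $q$ odd, we have applied Lemma 2.5 to $SO$ and conditioned on lying in $\Omega$. This is legitimate since $g\in\Omega$ if and only if $g_s\in\Omega$, and every maximal torus meets $\Omega$ in a subgroup of index $2$. In all cases we may thus choose a random $g\in\hG$ together with $t$, so that $g_s$ and $t$ are conjugate in $\bG^F$.

For $\lambda\in\overline{\mathbb F}_p^{\,\times}$, let $[\lambda]$ be its orbit under the group generated by $\lambda\mapsto\lambda^{q_*}$ and, if $\delta=2$, by inversion. The eigenvalues contributed by cycle $i$ run over $[t_i]$.

\begin{proposition}
Let $g$ be a random element of $\hG$.
\begin{enumerate}
\item[\textup{(i)}] The probability that $g_u\ne1$ is $O(q^{-1}+n^{-1/2})$.
\item[\textup{(ii)}] The probability that $g_u=1$ is at least $c$.
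\item[\textup{(iii)}] The probability that $1\le\operatorname{rank}(g_u-1)\le5$ is at least $c/q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma 2.2 with $\theta=\frac12$, we have $N\ge5$ with probability $1-O(n^{-1/2})$. Call cycle $i$ \emph{degenerate} if $|[t_i]|<\delta d_i$, or if $[t_i]=[t_j]$ for another cycle $j$ of the same length. Suppose that no cycle of length greater than $K$ is degenerate. Comparing orbit sizes shows that the eigenvalues contributed by these cycles are simple eigenvalues of $t$.

If $d_i=d$ and $|[t_i]|<\delta d$, then $t_i^2=1$, or $t_i^{q_*^j}=t_i^{\pm1}$ for some $0<j<d$. Replacing $j$ by $d-j$ if necessary, we may take $j\le d/2$. This leaves $O(q^{\lfloor d/2\rfloor})$ values of $t_i$. So, given $w$ and the signs with $N\ge5$, this event has probability $O(q^{-\lceil d/2\rceil})$. Two given cycles of length $d$ have the same orbit with probability at most $2d/(q^d-1)$. By (2.1), the union bound for the event that $N\ge5$ and some cycle of length greater than $K$ is degenerate is at most
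\[
\eta_K=O\big(q^{-\lceil(K+1)/2\rceil}\big).
\]
An element with distinct eigenvalues is semisimple, so the case $K=0$ gives (i).

Now fix an absolute constant $K\ge1$ such that $\eta_K<1/(100K)$ for all $q$. By Goncharov's theorem, the probability that $w$ has no cycle of length at most $K$ tends to $\exp(-H_K)\ge1/(3K)$. This gives (ii).

For (iii), consider the event that $N\ge5$ and that there are exactly two cycles of length at most $K$, both positive and of length $1$. Number them $1$ and $2$. This event has probability at least $\frac18\exp(-H_K)-o(1)\ge1/(25K)$. Given such $w$ and signs, the event $t_1=t_2$ has probability $1/|q_*-1|$, and by (4.1) it is independent of any two further coordinates. So with probability at least
\[
\frac1{|q_*-1|}\Big(\frac1{25K}-\eta_K\Big)\ge\frac cq
\]
we have in addition that $t_1=t_2$ and no other cycle is degenerate. In this case a root takes the value $t_1/t_2=1$ on $t$, so $C_\bG^\circ(t)$ is not a torus. By Lemma 2.5, $g_u\neq1$ with conditional probability at least $\frac34$. Also $g_u$ acts trivially on the $1$-dimensional eigenspaces of $g_s$, whose sum has codimension at most $5$.
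\end{proof}

\begin{corollary}
We have $c/q^2\le\kappa_p=O(q^{-2}+n^{-1})$.
\end{corollary}

\begin{proof}
The upper bound follows from Proposition 4.1(i). In the situation of (iii), $g$ has a power $v$ of order $p$ with $\operatorname{rank}(v-1)\le5$. By the classification of unipotent classes \cite[Chapter 7]{LiSe}, such elements $v$ fall into an absolutely bounded number of $\hG$-classes. (For $SL_n(q)$ and $SU_n(q)$, note that $v$ has a Jordan block of size $1$, so its class is determined by its Jordan form.) Hence one of these classes meets $\langle g\rangle$ with probability at least $c/q$, and the lower bound follows.
\end{proof}

\section{Semisimple powers of prime order}

Let $\ell\ne p$ divide the order of the image of $t$ in $G$. Let $u=(u_1,\dots,u_N)$ be the $\ell$-part of $t$, and put
\[
z=(z_1,\dots,z_N)=u^{\ell^a},
\]
where $a\ge0$ is maximal such that $z$ is not central. The image of $z$ in $G$ has order $\ell$.

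We partition the cycles of $w$ into \emph{$\ell$-blocks}, putting $i$ and $j$ in the same block if $[z_i]=[z_j]$. A block is \emph{trivial} if its cycles have $z_i=1$. The \emph{size} of a block is the sum of the lengths of its cycles. Thus a block of size $k$ gives a $w$-invariant set of size $k$.

\begin{lemma}
Let $g,g'\in\hG$ correspond to $t,t'$. If their images in $G$ are linked at $\ell\ne p$, then the $\ell$-blocks of $t$ and of $t'$ have the same multiset of sizes.
\end{lemma}

\begin{proof}
Discard the extra eigenvalue $1$ in the case of $\Omega_{2n+1}(q)$, where the centre is trivial. The block belonging to an orbit $[\lambda]$ then has size $1/\delta$ times the number of eigenvalues of $z$ in $[\lambda]$, counted with multiplicity. By hypothesis $z'$ has the same eigenvalues as $\mu z^j$, for some scalar $\mu\in Z(\hG)$ and some $j$ prime to $\ell$. We have $\mu^{q_*}=\mu$, and $\mu=\pm1$ if $\delta=2$. So the map $\lambda\mapsto\mu\lambda^j$ takes orbits to orbits, and it is injective on roots of unity of $\ell$-power order.
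\end{proof}

For any $\ell\ne p$, say that cycles $i$ and $j$ \emph{match at $\ell$} if the $\ell$-parts $u_i,u_j$ of $t_i,t_j$ have the same order $\ell^b>1$ and
\[
\big[u_i^{\ell^{b-1}}\big]=\big[u_j^{\ell^{b-1}}\big].
\]
Two cycles in the same non-trivial $\ell$-block match at $\ell$.

Let $e(\ell)$ be the order of $q_*$ modulo $\ell$, so that $\ell$ is a primitive prime divisor of $q_*^{e(\ell)}-1$. Then $\ell\equiv1\pmod{e(\ell)}$. If $\ell$ divides $|C_i|$, then $e(\ell)\mid2d_i$, and $e(\ell)\mid d_i$ when cycle $i$ is positive.

\begin{lemma}
If $t_i$ is fixed and $t_j$ is uniform in $C_j$, then cycles $i$ and $j$ match at $\ell$ with probability at most $\min(2e(\ell),\ell-1)/\ell$.
\end{lemma}

\begin{proof}
We may assume that $u_i$ has order $\ell^b>1$, and that the Sylow $\ell$-subgroup of $C_j$ has order at least $\ell^b$. The element $u_j$ is uniform in this subgroup. The orbit $[u_i^{\ell^{b-1}}]$ has at most $\min(2e(\ell),\ell-1)$ elements, and each is the $\ell^{b-1}$th power of exactly $\ell^{b-1}$ values of $u_j$.
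\end{proof}

The next result is what makes our bounds independent of $q$. Let $\mathcal B(t)$ be the collection of those sets of cycles which form a non-trivial $\ell$-block for at least one prime $\ell$.

\begin{proposition}
We have $\E|\mathcal B(t)|=O(L^4)$.
\end{proposition}

\begin{proof}
If $N\le3$ then $|\mathcal B(t)|\le7$. At most $N^2$ members of $\mathcal B(t)$ consist of one or two cycles, and $\E N^2=O(L^2)$ by (2.1).

Any other member is determined by a prime $\ell$ and three of its cycles $i,j,k$, and then $j$ and $k$ both match $i$ at $\ell$. Fix $w$ and the signs with $N\ge4$, and fix distinct cycles $i,j,k$. By (4.1) and Lemma 5.2, the expected number of such primes $\ell$ is at most
\[
\sum_{e\mid2d_i}\ \sum_{\ell\equiv1\ (\mathrm{mod}\ e)}\Big(\frac{2e}\ell\Big)^2\le4\zeta(2)\,\tau(2d_i)\le14\,\tau(d_i),
\]
where $\tau$ is the divisor function. By (2.1), the expected sum of $\tau(d_i)$ over all triples $(i,j,k)$ is at most $H_n^2\sum_{d\le n}\tau(d)/d\le H_n^4$.
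\end{proof}

\section{Proof of Theorem 2(ii) for large rank}

Call a cycle \emph{long} if its length exceeds $Y$, and \emph{short} otherwise. Say that $t$ is \emph{typical} if the short cycles have total length at most $YL$, and there is no prime $\ell$ for which a non-trivial $\ell$-block contains all the long cycles.

\begin{lemma}
The probability that $t$ is not typical is $O(1/L)$.
\end{lemma}

\begin{proof}
The expected total length of the short cycles is at most $Y$, so Markov's inequality deals with the first condition.

The signs are either all positive, or independent and uniform conditioned on an event of probability at least $\frac12$. So if $X_D$ is the number of positive cycles with length in $D$, then Lemma 2.2, applied with $(1+\theta)/2$ in place of $\theta$, gives
\[
\E\,\theta^{X_D}\le6\exp\Big(-\frac{1-\theta}2\sum_{d\in D}\frac1d\Big)\qquad(0\le\theta\le1). \tag{6.1}
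\]
In particular, the number $X$ of long positive cycles satisfies $\E(\frac23)^X=O(n^{-1/7})$. We may therefore assume that $X\ge4$.

Suppose that some prime $\ell$ divides the lengths of all long positive cycles. If $\ell>L^3$, we use only that two cycles have length divisible by $\ell$. By (2.1) these primes contribute at most $\sum_{\ell>L^3}(H_n/\ell)^2=O(1/L)$. If $\ell\le L^3$, apply (6.1) with $\theta=0$ to the set $D$ of integers in $(Y,n]$ prime to $\ell$. Here $\sum_{d\in D}1/d\ge L/3$, so these primes contribute $O(L^3n^{-1/6})$.

Now fix $w$ and the signs so that $X\ge4$ and the lengths of the long positive cycles have greatest common divisor $1$. If these cycles lie in one non-trivial $\ell$-block, then $e(\ell)=1$ and they all match at $\ell$. Use only $X-1$ of them. By (4.1) and Lemma 5.2, this happens for some $\ell$ with probability at most
\[
\sum_\ell\min\Big(\frac2\ell,\frac23\Big)^{X-2}\le\Big(\frac23\Big)^{X-4}\sum_\ell\frac4{\ell^2}.
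\]
The expectation of the right-hand side is $O(n^{-1/7})$.
\end{proof}

For $1\le k\le YL$, let $E_k$ be the event that, for some $\ell$, the trivial $\ell$-block has size $n-k$ and contains all the long cycles.

\begin{lemma}
We have $\displaystyle\Pr(E_k)=O\Big(\frac1k\sum_{m\mid k}\exp\Big(-\frac L{32m}\Big)\Big)$, and $\displaystyle\sum_{k\le YL}\Pr(E_k)^2=O(1/L)$.
\end{lemma}

\begin{proof}
Suppose that $E_k$ holds, with prime $\ell$ and $z=u^{\ell^a}$. The cycles outside the trivial block are those for which $\ell^{a+1}$ divides the order of $t_i$. Let $m$ be the greatest common divisor of their lengths. Since $\ell^{a+1}$ divides $q_*^{2d_i}-1$ for each of them, it divides $q_*^{2m}-1$. If $j$ is a long positive cycle with $2m\mid d_j$, then $\ell^{a+1}$ divides $|C_j|$ but not the order of $t_j$. Hence $t_j$ lies in the subgroup of index $\ell$ in $C_j$.

So $E_k$ implies that there are $m\mid k$ and a $w$-invariant set $S$ of size $k$ such that
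\begin{enumerate}
\item[(a)] all cycles in $S$ have length divisible by $m$;
\item[(b)] for some prime $\ell$, every long positive cycle $j$ outside $S$ with $2m\mid d_j$ has $t_j$ in a subgroup of index $\ell$ in $C_j$.
\end{enumerate}
Fix $m$, $w$ and $S$. Let $X'$ be the number of long cycles outside $S$ of length divisible by $2m$, and let $X$ be the number of these that are positive. Since $S$ is non-empty, (4.1) applies to these cycles. Given the signs, (b) therefore has probability at most $\min(1,\sum_\ell\ell^{-X})\le2^{1-X}$, where we used $\sum_\ell\ell^{-2}<\frac12$. Averaging over the signs gives at most $4(\frac34)^{X'}$.

By (2.2) and Lemma 2.2, the contribution of $m$ to $\Pr(E_k)$ is thus at most
\[
12\,\alpha(m,k)\exp\Big(-\frac14\sum_{\substack{Y<d\le n-k\\2m\mid d}}\frac1d\Big).
\]
As $m\le k\le YL$ and $n$ is large, the inner sum is at least $\frac1{2m}\log\frac{n-k}{Y+2m}\ge\frac L{4m}$. Also $\alpha(m,k)\le k^{-1}\exp(L/(32m))$ by Lemma 2.1(i). This proves the first statement.

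Squaring and summing over $k$, we obtain
\[
\sum_k\Pr(E_k)^2=O\Big(\sum_{m\le m'}\frac{\exp(-L/(32m))}{\operatorname{lcm}(m,m')^2}\Big).
\]
Write $m=jb$ and $m'=jb'$, with $b\le b'$ coprime. For every $x>0$ we have $\sum_{j\ge1}j^{-2}\exp(-x/j)=O(1/x)$, because $\exp(-x/j)\le\min(1,2j^2/x^2)$. So the sum over $m\le m'$ is at most
\[
\sum_{b\le b'}\frac1{(bb')^2}\sum_{j\ge1}\frac{\exp(-L/(32jb))}{j^2}=O\Big(\frac1L\sum_{b\le b'}\frac1{b\,b'^2}\Big)=O(1/L).\qedhere
\]
\end{proof}

\begin{proposition}
We have $\kappa_{p'}=O(1/L)$.
\end{proposition}

\begin{proof}
Take independent random $g,g'\in\hG$, with associated data $w,t$ and $w',t'$. Say that $\ell$ \emph{splits} $t$ if the long cycles of $w$ meet at least two $\ell$-blocks. In that case some non-trivial $\ell$-block contains one long cycle and omits another, so its size $k$ satisfies $Y<k<n-Y$. If the images of $g$ and $g'$ are linked at such a prime, then $w'$ has an invariant set of size $k$, by Lemma 5.1.

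Fix $t$ and take a union bound over $\mathcal B(t)$. By Proposition 2.3, a link at a prime which splits $t$ has conditional probability $O(|\mathcal B(t)|L^{-6})$. By Proposition 5.3 its probability is $O(L^{-2})$. The same holds for $t'$.

By Lemma 6.1, it remains to consider typical $t,t'$ and a link at a prime $\ell$ which splits neither. The long cycles of $w$ then lie in the trivial $\ell$-block. This is the largest block, and it has size $n-k$ with $1\le k\le YL$. The same is true of $w'$, with the same $k$ by Lemma 5.1. So this case has probability at most $\sum_k\Pr(E_k)^2$, and Lemma 6.2 applies.
\end{proof}

\begin{proposition}
We have $\kappa_{p'}\ge c/L$.
\end{proposition}

\begin{proof}
Let $d$ be an odd integer in $[L,2L]$. By Zsigmondy's theorem we may choose a primitive prime divisor $\ell_d$ of $q^{2d}-1$ in the unitary case, and of $q^d-1$ otherwise. Then $e(\ell_d)=d$, so $\ell_d$ divides $|C_j|$ only if $d\mid d_j$. Fix $\lambda_d\in\overline{\mathbb F}_p^{\,\times}$ of order $\ell_d$.

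Let $V_d$ be the event that exactly one cycle $i$ has length divisible by $d$, that this cycle is positive of length $d$, and that $\ell_d$ divides the order of $t_i$. By (2.2), (4.1) and Lemma 2.1(ii),
\[
\Pr(V_d)\ge\frac{\beta(d,n-d)}{4d}\ge\frac cL.
\]
By (2.1), $\Pr(V_d\cap V_{d'})\le L^{-2}$ for $d\ne d'$.

If $V_d$ holds, then $g$ has a non-central power of order $\ell_d$ whose eigenvalues other than $1$ are the elements of $[\lambda_d]$, each occurring once. All such elements are conjugate in the general linear or full isometry group. They are also conjugate in $\hG$, because the corresponding group on the fixed space realizes all determinants, Dickson invariants and spinor norms.

So two elements are linked if $V_d$ holds for both. By Bonferroni's inequality,
\[
\kappa_{p'}\ge\sum_d\Pr(V_d)^2-\sum_{d<d'}\Pr(V_d\cap V_{d'})^2\ge\frac cL-O(L^{-2}).\qedhere
\]
\end{proof}

\begin{proposition}
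Theorem 2(ii) holds for all groups whose rank exceeds a suitable absolute constant.
\end{proposition}

\begin{proof}
We have $\max(\kappa_p,\kappa_{p'})\le\kappa(G)\le\kappa_p+\kappa_{p'}$ and $m(G)\ge n$. Now combine (1.1) with Corollary 4.2 and Propositions 6.3 and 6.4.
\end{proof}

\section{Proof of Theorem 2(ii) for small rank}

In bounded rank the upper bound in Theorem 2(ii) follows from $Q(G)\le1$. The lower bound is the remark of Malle mentioned in the introduction, for which we supply a proof.

\begin{proposition}
For each $r$ there is $c(r)>0$ such that $Q(G)\ge c(r)$ for every finite simple group $G$ of Lie type of rank $r$.
\end{proposition}

\begin{proof}
Ignoring finitely many groups, write $G=\bG^F/Z$, where $\bG$ is simple and simply connected and $Z=Z(\bG^F)$. Then $|Z|\le r+1$. Some $\ell\in\{2,3,5\}$ other than $p$ divides $|G|$. So for some maximal torus $\bT$ the abelian group $\bT^F/Z$ has order divisible by $\ell$, and hence so do at least half of its elements. By Lemma 2.5, a random element of $G$ has order divisible by $\ell$ with probability at least $1/(2|W|)$.

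An element of order $\ell$ in $G$ lifts to a semisimple element of order dividing $\ell|Z|$. Since $\bG$ is simply connected, semisimple elements of $\bG^F$ which are conjugate in $\bG$ are conjugate in $\bG^F$. So $G$ has at most $(\ell|Z|)^r$ classes of subgroups of order $\ell$. By (1.1) and the Cauchy--Schwarz inequality,
\[
Q(G)\ge\kappa(G)\ge\frac1{4|W|^2(5r+5)^r}.\qedhere
\]
\end{proof}

This completes the proofs of Theorems 1 and 2.

\section{Proof of Theorem 3}

By \cite{GM,FMP}, $P(G)>0$ for every non-abelian finite simple group $G\not\cong A_5$. So we may ignore finitely many groups, and by Theorem 2(i) we may assume that $G$ is of Lie type. By Jordan's theorem, the least degree of a non-trivial irreducible character of $G$ tends to infinity with $|G|$. Thus the error term in Proposition 2.4 tends to $0$.

Suppose first that $G$ is as in Section 4. By Proposition 4.1(ii), the set $R$ of elements of order prime to $p$ has density at least some absolute constant $\rho>0$. By Proposition 2.4, for large $n$ all six elements $x_i,y_i,x_iy_i$ lie in $R$ with probability at least $\rho^6/4$. Elements of $R$ cannot be linked at $p$. So by Proposition 6.3,
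\[
P(G)\ge\frac{\rho^6}4-9\kappa_{p'}-O(1/m(G))\ge\frac{\rho^6}8
\]
once $n$ exceeds an absolute constant.

Finally suppose that the rank is bounded and $q$ is large. This case is essentially contained in \cite{GLL}. Write $G=\bG^F/Z$ as in Section 7. By \cite[Proposition 7]{GLL}, there are maximal tori $T_1,T_2$ of $\bG^F$ with $T_1\cap T_2^g=Z$ for all $g\in\bG^F$. For the Suzuki and Ree groups one may take the pairs of tori of coprime orders
\[
q\pm\sqrt{2q}+1,\qquad q\pm\sqrt{3q}+1,\qquad q^2+q+1\pm\sqrt{2q}\,(q+1).
\]
Let $R_i$ be the union of the conjugates of $T_i/Z$ in $G$. No element of $R_1$ is linked to an element of $R_2$. The proportion of semisimple elements in $\bG^F$ tends to $1$ as $q\to\infty$, so by Lemma 2.5 each $R_i$ has density at least $|W|^{-1}-o(1)$. Applying Proposition 2.4 to $R_1$ and to $R_2$, and discarding the pairs which do not generate, we get $P(G)\ge|W|^{-6}-o(1)$. \qed

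\end{document}
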